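\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}
\title{Kempe chains, periodic lattices and a problem of Lubin and Sokal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05C15, 82B20; Secondary 60J10}

\begin{abstract}
We determine the number of colours needed for the
Wang--Swendsen--Koteck\'y algorithm to be ergodic at zero temperature on all
large periodic quotients of the lattice $\Z^d$. If $q\geq d+2$ and the quotient
has no short odd cycle, then all its $q$-colourings are Kempe equivalent. The
previous bound was $q\geq 2d$. If $3\leq q\leq d+1$, there are quotients with
arbitrarily long periods for which this fails. The positive result is a special
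case of a theorem on locally bipartite graphs of slow growth and degree at most
$2q-3$. This bound on the degree is optimal.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Outline}
A \emph{$q$-colouring} of a graph assigns one of $q$ colours to each vertex, so
that adjacent vertices receive different colours. An \emph{$\{a,b\}$-chain} is a
connected component of the subgraph induced by the vertices coloured $a$ or $b$.
It may consist of a single vertex. A \emph{Kempe change}, or \emph{flip},
exchanges $a$ and $b$ on one such chain. Two colourings are \emph{Kempe
equivalent} if a sequence of flips leads from one to the other.

The $q$-colourings are the ground states of the $q$-state Potts
antiferromagnet. The standard cluster algorithm for this model is due to Wang,
Swendsen and Koteck\'y (\cite{WSK}). At zero temperature it picks two colours at
random and flips each of their chains with probability $1/2$. It is therefore
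ergodic exactly when all $q$-colourings are Kempe equivalent.

Lubin and Sokal (\cite{LS}) found periodic square lattices on which ergodicity
fails for $q=3$. They asked what happens for more colours and for other sizes
and boundary conditions (see also \cite[\S5]{S}). We consider this question in
every dimension. For a subgroup $\Lambda\subset\Z^d$ of finite index, the
\emph{torus} $T_\Lambda$ is the graph on $\Z^d/\Lambda$ in which $x$ is joined to
$x\pm e_1,\dots,x\pm e_d$. The torus is \emph{rectangular} if
$\Lambda=L_1\Z\times\dots\times L_d\Z$.

\begin{problem}
For which $q\geq 3$ are all $q$-colourings of $T_\Lambda$ Kempe equivalent, as
soon as the nonzero vectors of $\Lambda$ are long enough?
\end{problem}

We prove that the answer is $q\geq d+2$.

The difficulty is that a chain may run around the whole torus, so that flipping
it destroys what was arranged elsewhere. We use only chains of bounded size. In
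a bipartite region, consider the vertices of one colour and one parity, and flip
short chains through them for as long as possible. When this process stops, each
surviving vertex spends $q-1$ of its edges on reaching the boundary of the
region. Few edges are then left to tie down the vertices of the other parity. It
follows that some colour can be made rarer on the other parity, by a definite
factor. By iterating we eliminate a colour from one parity in a whole band. This
produces a monochromatic sphere, inside which any recolouring can be carried out
by flips.

\subsection{Earlier results}
The following facts are known.
\begin{enumerate}
\item On a finite bipartite graph all $q$-colourings are Kempe equivalent
(\cite{BH,FS,M}). This settles the rectangular tori whose sides are all even.
\item The same holds on any finite graph when $q$ exceeds the maximum degree
(\cite{LM}). Bonamy, Bousquet, Feghali and Johnson (\cite{BBFJ}) proved it for
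connected non-complete $q$-regular graphs with $q\geq4$. This covers
$q\geq 2d$ in Problem 1 for $d\geq2$. We know of no better bound for
non-bipartite tori.
\item Mohar and Salas (\cite{MS1,MS2}) found non-ergodic periodic triangular
lattices for $q=4$, and kagome lattices for $q=3$. Cranston and Mahmoud
(\cite{CM}) proved ergodicity for $q=5$ on large periodic triangular lattices.
\item Alon, Brice\~no, Chandgotia, Magazinov and Spinka (\cite{ABCMS}) studied
the infinite lattice $\Z^d$. For $q\leq d+1$ they constructed colourings which
admit no finite modification, and they excluded these for $q\geq d+2$ by an edge
count. In the latter range they also showed that any colouring of the boundary
of a large box extends to the box, and that recolourings of boxes of bounded
size generate all finite modifications.
\end{enumerate}
The work \cite{ABCMS} is the closest to ours. We borrow from it the use of list
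colourings in Section 3 and the linear colouring in Section 4.2. Recolouring a
box is not a Kempe change, however. Our main step, Proposition \ref{local},
expresses it as a product of Kempe changes.

\subsection{Periodic lattices}
Call a vector of $\Z^d$ \emph{odd} if the sum of its coordinates is odd.

\begin{theorem}\label{ergodic}
Let $d\geq2$ and $q\geq d+2$. Suppose that every odd vector of $\Lambda$ has
$\ell^1$-norm at least $610\,d^2\ln d$. Then all $q$-colourings of $T_\Lambda$
are Kempe equivalent.
\end{theorem}

For a rectangular torus the hypothesis concerns only the odd sides. The first
new case is that of five colours on the simple cubic lattice. We have not tried
to optimize the constant $610$. The number of colours cannot be lowered:

\begin{theorem}\label{sharp}
Let $3\leq q\leq d+1$. For every $M$ there is a subgroup $\Lambda\subset\Z^d$ of
finite index, with no nonzero vector of $\ell^\infty$-norm less than $M$, such
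that $T_\Lambda$ has two $q$-colourings which are not Kempe equivalent.
\end{theorem}

These two theorems solve Problem 1. The tori of Theorem \ref{sharp} are skew. For
three colours a winding number argument gives rectangular examples as well,
extending those of \cite{LS} to almost all sizes.

\begin{proposition}\label{three}
Consider a rectangular torus with all sides at least $3$. If one side is odd and
another side is different from $4$, then its $3$-colourings are not all Kempe
equivalent.
\end{proposition}

We do not decide whether large \emph{rectangular} tori can be non-ergodic when
$4\leq q\leq d+1$. Our method also says nothing about tori with short odd cycles.

\subsection{Locally bipartite graphs}
Theorem \ref{ergodic} uses very little of the structure of $\Z^d$. Write
$B(v,r)$ for the set of vertices at distance at most $r$ from $v$, and set
\[ \lambda=1+\frac1{2q}. \]

\begin{theorem}\label{general}
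Let $q\geq3$ and let $G$ be a graph with $n$ vertices, all of degree at most
$2q-3$. Suppose that, for some positive integer $m$, every ball of radius $5m+3$
induces a bipartite graph and has at most $K=\lambda^m/(6q)$ vertices. Then any
two $q$-colourings of $G$ are related by at most $q^Kn$ flips, each of a chain
with at most $K$ vertices.
\end{theorem}

The theorem applies to large periodic quotients of any bipartite crystal lattice
of maximum degree $\Delta$, when $q\geq3$ and $q>\Delta/2+1$, because balls in such a
lattice grow polynomially. For instance, six colours suffice on the body-centred
cubic lattice. Theorem \ref{sharp} with $d=q-1$ shows that $2q-3$ cannot be
replaced by $2q-2$, for any $q\geq3$.

\section{Local modifications are products of flips}

In Sections 2 and 3 we assume that $q\geq3$ and that all degrees are at most
$2q-3$. In the present section the graph may be infinite.

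\begin{proposition}\label{local}
Let $r,m$ be positive integers. Suppose that $B=B(v,r+2m)$ induces a bipartite
graph and that $|B|\leq\lambda^m/(6q)$. If two $q$-colourings agree at all
vertices at distance at least $r$ from $v$, then they are related by flips of
chains contained in $B$.
\end{proposition}

Taking $m$ large gives a statement about the infinite lattice.

\begin{corollary}
For $q\geq d+2$, two $q$-colourings of $\Z^d$ which differ at finitely many
vertices are related by finitely many flips of finite chains.
\end{corollary}

\subsection{Half-classes}
Write $|x|$ for the distance from $v$ to $x$, and $S_k$ for the sphere
$\{|x|=k\}$. Since $B$ is bipartite, each of its edges joins two consecutive
spheres. The \emph{parity} of $x\in B$ is that of $|x|$. Notice that $m\geq3$,
because $\lambda^m\geq 6q$. Set
\[ A=\{x:\ r<|x|<r+2m\},\qquad \partial=S_r\cup S_{r+2m},\qquad t=r+m. \]
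Give each $x\in A\cup\partial$ the weight
\[ w(x)=\lambda^{-\left|\,|x|-t\,\right|}, \]
and let $w(X)$ be the total weight of a set $X$. The weights of adjacent vertices
differ by a factor $\lambda$, and
\begin{equation}\label{boundary}
w(\partial)\leq|B|\,\lambda^{-m}\leq\frac1{6q}.
\end{equation}

Call a chain \emph{free} if it is contained in $A$. The free chains depend only
on the colours in $A\cup\partial$. In a free chain, two vertices have the same
colour if and only if they have the same parity.

For a colour $a$ and a parity $\varepsilon\in\{0,1\}$, the \emph{half-class}
$U(a,\varepsilon)$ is the set of vertices of $A$ of parity $\varepsilon$ which
currently have colour $a$. It is \emph{reduced} if it meets no free chain.

Suppose that a free chain meets $U(a,\varepsilon)$. Flipping it removes at least
one vertex from $U(a,\varepsilon)$. It adds none, since the vertices which
acquire the colour $a$ have parity $1-\varepsilon$. Hence \emph{flips of free
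chains can replace any given half-class by a reduced subset of itself}. The other
half-classes may grow in the process, and we do not keep track of them.

\begin{lemma}\label{contract}
Suppose that $U=U(a,\varepsilon)$ is reduced. Then flips of free chains lead to a
colouring with a reduced half-class $U'$ such that
\[ w(U')\leq\Bigl(1-\frac1{2q}\Bigr)w(U)+\frac1{3q}. \]
\end{lemma}

\begin{proof}
For $b\neq a$ let $W_b$ be the set of vertices of $U(b,1-\varepsilon)$ whose
$\{a,b\}$-chain is not free. The $\{a,b\}$-chain of any $x\in U\cup W_b$ leaves
$A$. Choose in this chain a shortest path from $x$ to the complement of $A$, and
let $e_b(x)$ be its first edge.

The edges $e_b(x)$ are pairwise distinct. Indeed, the ends of $e_b(x)$ have
colours $a$ and $b$, which determines $b$. Moreover, $x$ is the end which is
farther from the complement of $A$, distance being measured in the chain.

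For $y\in W_b$ let $p(y)$ be the other end of $e_b(y)$. It has colour $a$ and
parity $\varepsilon$, so it lies in $U\cup\partial$. A vertex $u\in U$ is already
incident with the $q-1$ edges $e_b(u)$. Therefore $u=p(y)$ for at most
$(2q-3)-(q-1)=q-2$ vertices $y$. A vertex of $\partial$ equals $p(y)$ for at most
$2q-3$ vertices $y$. Since $w(y)\leq\lambda w(p(y))$, we obtain
\[ \sum_{b\neq a}w(W_b)\leq\lambda(q-2)\,w(U)+\lambda(2q-3)\,w(\partial). \]
A direct calculation gives
\[ \lambda\,\frac{q-2}{q-1}\leq1-\frac1{2q},\qquad
   \lambda\,\frac{2q-3}{q-1}\leq2. \]
By \eqref{boundary}, some colour $b\neq a$ thus satisfies
\[ w(W_b)\leq\Bigl(1-\frac1{2q}\Bigr)w(U)+\frac1{3q}. \]

Flip all the free $\{a,b\}$-chains which meet $U(b,1-\varepsilon)$. This
half-class then becomes $W_b$. Further flips of free chains replace it by a
reduced subset $U'$.
\end{proof}

\subsection{Monochromatic spheres}

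\begin{lemma}\label{sphere}
From any colouring, flips of free chains lead to a colouring which is constant on
$S_t$ or on $S_{t+1}$.
\end{lemma}

\begin{proof}
Reduce some half-class and then apply Lemma \ref{contract} repeatedly. The map
$z\mapsto(1-\frac1{2q})z+\frac1{3q}$ is an increasing contraction with fixed
point $2/3$, and $\lambda^{-2}\geq36/49>2/3$. After finitely many steps we
therefore have a half-class $U(a,\varepsilon)$ of weight less than
$\lambda^{-2}$.

The spheres $S_{t-1},S_t,S_{t+1},S_{t+2}$ lie in $A$, and each of their vertices
has weight at least $\lambda^{-2}$. So $U(a,\varepsilon)$ misses them. Let
$s\in\{t,t+1\}$ have parity $1-\varepsilon$. Then no neighbour of a vertex of
$S_s$ has colour $a$. A vertex of $S_s$ of colour $b\neq a$ is thus a free
$\{a,b\}$-chain by itself. Flipping these chains gives the colour $a$ to all of
$S_s$.
\end{proof}

The next lemma is a relative version of the argument for bipartite graphs in
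\cite{BH,FS,M}.

\begin{lemma}\label{inside}
Let $s\in\{t,t+1\}$ and $D=B(v,s-1)$. Two colourings which agree outside $D$ and
are constant on $S_s$ are related by flips of chains contained in $D$.
\end{lemma}

\begin{proof}
Let $a$ be the colour of $S_s$ (any colour if $S_s$ is empty), and fix $b\neq a$.
Let $D_0$ consist of the vertices of $D$ with the parity of $s$, and put
$D_1=D\setminus D_0$.

Follow a path in an $\{a,b\}$-chain, starting from a vertex of $D_1$ coloured
$a$. As long as the path stays in $B$, its vertices with the parity of $s$ have
colour $b$. Hence it cannot reach $S_s$, and the chain is contained in $D$.
Flipping all such chains removes the colour $a$ from $D_1$.

The neighbours of vertices of $D_0$ lie in $D_1$. We can therefore give the
colour $a$ to all of $D_0$, by flipping one-vertex chains. Every vertex of $D_1$
now has only neighbours coloured $a$, and in the same way we give it the colour
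$b$. The result does not depend on the initial colours in $D$.
\end{proof}

\subsection{The proof of Proposition \ref{local}}
Apply Lemma \ref{sphere} to the first colouring. The two colourings agree on
$A\cup\partial$, so the same sequence of flips can be performed on the second.
The resulting colourings still agree at distance at least $r$ from $v$, and they
are constant on the same sphere $S_s$, with $s\in\{t,t+1\}$. Lemma \ref{inside}
relates them. \qed

\section{The proof of Theorem \ref{general}}

It remains to join two given colourings by a sequence of local modifications.

\subsection{Fillable sets}
Call a set $P$ of vertices \emph{fillable} if every $q$-colouring of a subgraph
induced on a set $Y$ disjoint from $P$ extends to $Y\cup P$. We use the following
consequence of the theorem of Alon and Tarsi (\cite{AT}). Suppose that a finite
bipartite graph is oriented, and that each vertex is given a list of colours
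longer than its outdegree. Then the graph can be properly coloured from these
lists.

\begin{lemma}\label{fill}
Under the hypotheses of Theorem \ref{general}, every vertex $v$ belongs to a
fillable set $P_v\subset B(v,m)$.
\end{lemma}

\begin{proof}
Let $e(P)$ be the number of edges with at least one end in $P$. Choose
$P\subset B(v,m)$ which minimizes
\[ f(P)=e(P)-(q-1)|P|. \]

We show first that $v\in P$. Put $Z_k=B(v,k)\setminus P$ and let $k<m$. Since
$f(P\cup Z_k)\geq f(P)$, at least $(q-1)|Z_k|$ edges meet $Z_k$ and miss $P$.
These edges have both ends in $Z_{k+1}$, so there are at most
$(2q-3)|Z_{k+1}|/2$ of them. Hence
\[ |Z_{k+1}|\geq\frac{2q-2}{2q-3}\,|Z_k|\geq\lambda|Z_k|. \]
If $v\notin P$, then $|Z_0|=1$ and $|B(v,m)|\geq\lambda^m$, contrary to the
hypothesis.

We show next that $P$ is fillable. Take any set of edges meeting $P$, and let
$X\subset P$ be the set of their ends in $P$. These edges miss $P\setminus X$.
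Since $f(P)\leq f(P\setminus X)$, their number is at most
\[ e(P)-e(P\setminus X)\leq(q-1)|X|. \]
By Hall's theorem, each edge meeting $P$ can be assigned to one of its ends in
$P$, so that no vertex receives more than $q-1$ edges. Orient each edge inside
$P$ away from the vertex to which it is assigned.

Suppose that $x\in P$ has $k$ neighbours outside $P$. The corresponding $k$ edges
are assigned to $x$, so its outdegree in $P$ is at most $q-1-k$. A partial
colouring outside $P$ leaves at least $q-k$ colours available at $x$. As $P$
induces a bipartite graph, the Alon--Tarsi theorem provides the extension.
\end{proof}

A finite union of fillable sets is fillable. To see this, treat the sets one at a
time, erasing the colours already placed on the current set before filling it.

\subsection{Interpolation between two colourings}

\begin{lemma}\label{interpolate}
Let $c$ and $c^*$ be $q$-colourings of $G$, and let $v_1,\dots,v_n$ be its
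vertices. There are $q$-colourings $c=c_0,c_1,\dots,c_n=c^*$ such that $c_{k-1}$
and $c_k$ agree outside $B(v_k,3m+2)$.
\end{lemma}

\begin{proof}
Let $F_k=\{v_1,\dots,v_k\}$, and let $E_k$ be the set of vertices of $F_k$ with a
neighbour outside $F_k$. Put
\[ Q_k=\bigcup_{u\in E_k}P_u,\qquad R_k=F_k\setminus Q_k. \]
Since $E_k\subset Q_k$, every neighbour of a vertex of $R_k$ lies in
$R_k\cup Q_k$. The set $R_0$ is empty and $R_n$ contains all the vertices. We
construct $c_k$ inductively, so that it agrees with $c^*$ on $R_k$.

Let $N=R_k\setminus R_{k-1}$. A vertex of $N$ other than $v_k$ lies in
$Q_{k-1}\setminus Q_k$. It therefore lies in some $P_u$ with
$u\in E_{k-1}\setminus E_k$, and such a vertex $u$ is adjacent to $v_k$. Thus
$N\subset B(v_k,m+1)$.

Let $P$ be the union of those sets $P_u$, with $u\in E_k$, which contain a
neighbour of a vertex of $N$. Then $P$ is fillable, disjoint from $R_k$, and
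contained in $B(v_k,3m+2)$.

Starting from $c_{k-1}$, erase the colours on $P$ and colour $N$ according to
$c^*$. This partial colouring agrees with $c^*$ on $R_k$. It is proper, because
every coloured neighbour of a vertex of $N$ lies in $R_k$. Extend it to $P$ to
obtain $c_k$.
\end{proof}

Now apply Proposition \ref{local} to $c_{k-1}$ and $c_k$, with $v=v_k$ and
$r=3m+3$. These colourings are related by flips of chains contained in
$B(v_k,5m+3)$. This ball has at most $K$ vertices, hence at most $q^K$
colourings, so a shortest such sequence has at most $q^K$ flips. This proves
Theorem \ref{general}. \qed

\section{Colourings of tori}

\subsection{The proof of Theorem \ref{ergodic}}
For $q>2d$ the number of colours exceeds the maximum degree, and \cite{LM}
applies. Assume therefore that $d+2\leq q\leq2d$. The degrees in $T_\Lambda$ are
at most $2d\leq2q-4$. We check the other hypotheses of Theorem \ref{general} with
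$m=\lceil60\,d^2\ln d\rceil$.

If a ball of radius $5m+3$ is not bipartite, then one of its edges joins two
vertices at the same distance from the centre. This gives a closed walk of odd
length at most $10m+7$. Its lift to $\Z^d$ yields an odd vector of $\Lambda$ of
$\ell^1$-norm at most
\[ 10m+7\leq600\,d^2\ln d+17<610\,d^2\ln d, \]
which is excluded.

Each of these balls has at most $(10m+7)^d$ vertices. For $d\geq2$ we have
\[ 10m+7\leq250\,d^3\leq d^{11},\qquad 6q\leq12d\leq d^{\,2.3d},\qquad
   \ln\lambda\geq\frac1{2q+1}\geq\frac2{9d}. \]
Therefore
\[ 6q\,(10m+7)^d\leq d^{\,13.3d}\leq d^{\,40d/3}\leq\lambda^m, \]
as required. \qed

\subsection{The proof of Theorem \ref{sharp}}
We may assume that $M$ is odd and at least $3$. Choose a prime $p>M^{d+1}$. For
$1\leq j\leq d$ put $n_j=(p-M^j)/2$, so that $p/3<n_j<p/2$. Put $k_j=j$ for
$j\leq q-1$, and $k_j=1$ otherwise. Define homomorphisms
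\[ c(x)=\sum_jk_jx_j\in\Z/q\Z,\qquad \psi(x)=\sum_jn_jx_j\in\Z/p\Z, \]
and let $\Lambda=\ker c\cap\ker\psi$. Notice that
\begin{equation}\label{psi}
2\psi(x)\equiv-\sum_jM^jx_j\pmod p.
\end{equation}
If $0<\|x\|_\infty<M$, then the integer $\sum_jM^jx_j$ is nonzero and has absolute
value less than $M^{d+1}$. Hence $x\notin\Lambda$.

The map $c$ is a $q$-colouring of $T_\Lambda$. We claim that it has only one
$\{a,b\}$-chain for each pair of colours. Let $i\in\{1,\dots,q-1\}$ be congruent
to $b-a$, and set $u=e_i+e_{q-i}$. This makes sense because $q-1\leq d$. If
$c(x)=a$, then the path $x,\ x+e_i,\ x+u$ has colours $a,b,a$. The group
$\ker c/\Lambda$ embeds in $\Z/p\Z$ by means of $\psi$, and $\psi(u)\neq0$ by
\eqref{psi}. So $u$ generates this group, and all vertices of colour $a$ lie in
one chain. Each vertex $y$ of colour $b$ is adjacent to the vertex $y-e_i$ of
colour $a$. This proves the claim.

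Consequently every colouring which is Kempe equivalent to $c$ differs from $c$
only by a permutation of the colours.

Now represent $\psi(x)$ by an integer in $[0,p)$, and set
$c'(x)=\lfloor3\psi(x)/p\rfloor$. Since $p/3<n_j<p/2$, this is a proper colouring
of $T_\Lambda$ with at most three colours. We have $\psi(-2e_1)=M<p/3$, so that
$c'(-2e_1)=c'(0)$. On the other hand $c(-2e_1)\neq c(0)$, because $q\geq3$. Thus
$c'$ is not Kempe equivalent to $c$. \qed

\subsection{The proof of Proposition \ref{three}}
View the graph as the $1$-skeleton of the cubulated torus
$T=\mathbf{R}^d/\Lambda$, and take the colours in $\Z/3\Z$. Given a colouring and
a $\{0,1\}$-chain $C$, define a $1$-cochain $\eta_C$ as follows. It equals $1$ on
the edges of $C$ oriented from colour $0$ to colour $1$, and it vanishes off $C$.

In every square, two opposite vertices have the same colour. Hence the edges of a
square which join the colours $0$ and $1$ belong to a single chain, and their
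signed count around the square is zero. So each $\eta_C$ is a cocycle, and no
square contains edges from the supports of two of them.

Let $\omega=\sum_C[\eta_C]\in H^1(T;\Q)$. Its value on a closed walk is the number
of times the colours wind around the triangle $0,1,2$. In particular, permuting
the colours changes $\omega$ at most by a sign. Also $\omega\neq0$, since a closed
walk of odd length in a triangle has nonzero winding number.

The cubical cup product of $\eta_C$ and $\eta_{C'}$ vanishes for $C\neq C'$, and
a rational class of degree one has square zero. Therefore
$[\eta_C]\cup\omega=0$. Since $H^*(T;\Q)$ is the exterior algebra on
$H^1(T;\Q)$, the class $[\eta_C]$ is a multiple of $\omega$. Flipping $C$ replaces
$\omega$ by $\omega-2[\eta_C]$, which is again nonzero. By the symmetry between
the colours, the line $\Q\,\omega$ is preserved by all Kempe changes.

Choose $3$-colourings $f_j$ of the cycles $\Z/L_j\Z$. Then $\sum_jf_j(x_j)$ is a
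$3$-colouring of the torus, and the coordinates of its class $\omega$ are the
winding numbers of the $f_j$. Say that $L_1$ is odd and $L_2\neq4$, and take $f_1$
with winding number $1$. The winding number of $f_2$ can be $1$ or $-1$ if $L_2$
is odd, and $0$ or $2$ if $L_2\geq6$ is even. The two choices give different
lines, and hence inequivalent colourings. \qed

\end{document}
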